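\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\mathrm{seq}}
\newcommand{\prl}{\mathrm{par}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title[Dispersion times for internal DLA]{Sharp dispersion times for
internal DLA in two dimensions, and the cost of moving in parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study internal diffusion limited aggregation (internal DLA) on a graph
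with $n$ vertices. There, $n$ random walks leave the same vertex, and each
stops at the first vacant site it finds. The dispersion time is the length
of the longest walk. On the two-dimensional torus and square, its order was
only known to lie between $n\log n$ and $n\log^2n$. We prove that on the
torus it is asymptotic to $n\log^2n/(4\pi)$ when the walks are run one
after the other, and to twice this value when they are run in parallel. On
the square, from the worst origin, both constants are four times larger. We
also show that on general graphs the sequential and parallel times need not
have the same order. This settles two problems of Rivera, Sauerwald,
Stauffer and Sylvester. The main step locates the last vacant sites, by a
centered form of an exponential estimate of Asselah and Gaudilli\`ere.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite connected simple graph with $n$ vertices, and let
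$v\in V$ be an origin. Take independent simple random walks
$S_1,\dots,S_n$ started at $v$, and call \emph{explorer} $i$ the particle
which follows $S_i$. Explorer $1$ settles at $v$, and all other sites are
initially vacant. Each remaining explorer settles when it first steps on a
vacant site, and this site is occupied from then on. A \emph{schedule} is a
rule which, given the past, selects the unsettled explorer that makes the
next step. The \emph{age} of an explorer is the number of steps it has
made. The \emph{dispersion time} $\tau$ is the largest age once all
explorers have settled.

Two schedules are of special interest. The \emph{sequential} schedule moves
each explorer until it settles before starting the next one. The
\emph{parallel} schedule proceeds in rounds, and in each round every
unsettled explorer makes one step, in the order of the labels. We write
$\tau_\seq$ and $\tau_\prl$ for their dispersion times, and set
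\[
t_\seq(G)=\max_{v\in V}\EE[\tau_\seq],\qquad
t_\prl(G)=\max_{v\in V}\EE[\tau_\prl].
\]

The sequential process is the internal DLA of Meakin and Deutch \cite{MD}
and of Diaconis and Fulton \cite{DF}. On $\Z^d$, Lawler, Bramson and
Griffeath \cite{LBG} proved that its cluster is asymptotically a ball.
Asselah and Gaudilli\`ere \cite{AG1,AG2}, and Jerison, Levine and Sheffield
\cite{JLS}, proved logarithmic bounds on the fluctuations. Dispersion times
on finite graphs were introduced by Rivera, Sauerwald, Stauffer and
Sylvester \cite{RSSS}. They found the order of $t_\seq$ and $t_\prl$ for
cliques, cycles, binary trees, hypercubes, expanders, and grids of
dimension at least three. Dimension two was the one case in their list that
they could not decide. Let $\T_N=(\Z/N\Z)^2$ be the torus and
$\B_N=\{1,\dots,N\}^2$ the square, so that $n=N^2$.

\begin{theorem}[\cite{RSSS}]
For the two-dimensional grid,
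\[
c\,n\log n\le t_\seq\le t_\prl\le C\,n\log^2n .
\]
For every graph, $t_\seq\le t_\prl\le C\,t_\seq\log n$.
\end{theorem}

Two problems are left open in \cite{RSSS}: to find the order of the
dispersion times in dimension two, and to decide whether
$t_\prl=O(t_\seq)$ for all graphs. We know of no later progress on either.
Our main result solves the first one, with the exact constants.

\begin{theorem}\label{thm:main}
Let $\kappa=1$ for the torus $\T_N$, and $\kappa=4$ for the square $\B_N$.
As $N\to\infty$,
\[
t_\seq\sim\frac{\kappa}{4\pi}\,n\log^2n
\qquad\text{and}\qquad
t_\prl\sim\frac{\kappa}{2\pi}\,n\log^2n .
\]
The same asymptotics hold in probability for $\tau_\seq$ and $\tau_\prl$,
when the origin is any site of the torus or a corner of the square.
\end{theorem}

The cover time of $\T_N$ is asymptotic to $n\log^2n/\pi$ \cite{DPRZ}. Thus,
on the torus, the two dispersion times are asymptotically one quarter and
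one half of the cover time.

The proof rests on a description of the end of the process. Set
\begin{equation}\label{eq:vw}
\begin{aligned}
v&=(0,0),& w&=(\lfloor N/2\rfloor,\lfloor N/2\rfloor)&&\text{on }\T_N,\\
v&=(1,1),& w&=(N,N)&&\text{on }\B_N,
\end{aligned}
\end{equation}
and let $D(r)$ be the set of sites within Euclidean distance $r$ of $w$.
For $1\le k<n$, let $\V_k$ be the set of vacant sites at the moment when
exactly $k$ of them remain.

\begin{proposition}\label{prop:loc}
On $\T_N$ and $\B_N$, with the origin given by \eqref{eq:vw}, there is a
constant $K$ such that for large $N$ and for every schedule,
\[
\PP\Big(\V_k\subset D\big(K\sqrt{(k+\log n)\log n}\,\big)
\text{ for all }1\le k<n\Big)\ge1-\frac1n .
\]
\end{proposition}

In particular, the last site to be filled is within distance $O(\log n)$ of
$w$. It matters that the schedule is arbitrary, because of the following
comparison.

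\begin{lemma}\label{lem:slow}
On any graph, the dispersion time of any schedule is stochastically
dominated by $\tau_\prl$.
\end{lemma}

For the sequential schedule, and for schedules given by a sequence of
labels, this is proved in \cite{RSSS}. We need schedules that react to the
trajectories, and we give a short proof which covers them.

The answer to the second problem is negative. Let $t_\cov(G)$ be the
expected cover time from the worst starting point.

\begin{theorem}\label{thm:gap}
There are $c>0$ and graphs with $n\to\infty$ for which
\[
t_\prl\ge c\,(t_\seq+t_\cov)\log\log n .
\]
\end{theorem}

This also disproves the inequality $t_\prl\le t_\seq+t_\cov$, conjectured
in \cite{RSSS}. We do not determine the largest possible order of
$t_\prl/t_\seq$, which lies between $\log\log n$ and $\log n$. Finally, a
simple example disproves the conjecture of \cite{RSSS} that $t_\seq\ge cn$
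for all graphs.

\begin{proposition}\label{prop:fast}
There are graphs with $n\to\infty$ for which
$t_\seq\le t_\prl\le C\sqrt n\,\log^2n$.
\end{proposition}

\subsection*{On previous bounds for vacant sites}
To show that a site $z$ is occupied, the authors of \cite{LBG} let each
explorer continue as a free walk after it has settled. Let $W$ count the
explorers which reach $z$ before some stopping set, and let $M$ be the same
count for the full walks. Let $L$ be the count for one new walk started at
each site. Since a site holds only one explorer, $W+L\ge M$ in a suitable
coupling.

The idea we take from Asselah and Gaudilli\`ere \cite{AG1} is that $L$ is
independent of $W$, so that its Laplace transform can be divided out. If
$p(x)$ is the probability that a walk from $x$ is counted, and
$s=1-e^{-t}$, this gives
\begin{equation}\label{eq:ratio}
\EE[e^{-tW}]\le\frac{\EE[e^{-tM}]}{\EE[e^{-tL}]}
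=\frac{(1-sp(v))^n}{\prod_x(1-sp(x))}.
\end{equation}
The large fluctuations of $M$ and $L$ cancel in this ratio. In \cite{AG1},
what remains is the difference of the means and an error governed by
$\sum_xp(x)^2$. On $\Z^d$ the function $p$ decays away from the target, and
the error is small.

\subsection*{On the last vacant sites}
Take $\{w\}$ as the stopping set on the torus, with $z$ close to $w$. Then
$p$ is close to $1/2$ on most sites, and $\sum_xp(x)^2$ is of order $n$.
However, there are exactly as many explorers as sites. We may thus divide
each factor in \eqref{eq:ratio} by the same constant, which replaces $p$ by
a function of mean zero. This function is the potential of a dipole at $z$
and $w$, and its squared norm is at most of order $|z-w|^2\log n$. We use
\eqref{eq:ratio} in the form of a product over the explorers. This product
is a supermartingale under every schedule, and is a multiplicative analogue
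of the martingale of \cite{JLS}. The site $w$ minimizes the potential
created by the origin. A similar rule locates the point at which a bubble
disappears in a Hele-Shaw cell \cite{EE}.

The constants can now be guessed. Since $\V_k$ is about as concentrated as
a disc, its hitting time is roughly exponential, with mean
$m_k\approx(\kappa/\pi)\,n\log(n/k)$. This suggests that
\begin{equation}\label{eq:guess}
\tau_\seq\approx\max_k\,m_k\log k
\qquad\text{and}\qquad
\tau_\prl\approx\sum_k\frac{m_k}{k}.
\end{equation}
To prove the lower bound on $\tau_\prl$, we release the explorers in waves,
as in \cite{LBG,AG1}. Each wave keeps a few explorers which have stayed
away from the vacant sites, and lets the others settle. Formula
\eqref{eq:guess} also suggests Theorem \ref{thm:gap}: one looks for a graph
on which $m_k$ is proportional to $1/\log k$.

\subsection*{Outline of the paper}
Section \ref{sec:tools} fixes notation and recalls standard tools. Section
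\ref{sec:sched} contains the estimate on vacant sites and the construction
by waves, both for general graphs. Section \ref{sec:two} proves Proposition
\ref{prop:loc} and Theorem \ref{thm:main}. Section \ref{sec:ex} proves
Theorem \ref{thm:gap} and Proposition \ref{prop:fast}. The estimates on
Green's function and hitting times in dimension two are in Section
\ref{sec:pot}. Lemma \ref{lem:slow} is proved in the Appendix.

\section{Notation and useful tools}\label{sec:tools}

\subsection{Notation}
We write $x\sim y$ for neighbors, $\Vol=\sum_x\deg(x)$, and
\[
\Delta f(x)=\sum_{y\sim x}\big(f(y)-f(x)\big).
\]
The law of a simple random walk $S$ started at $x$ is $\PP_x$. For
$A\subset V$, we set $H(A;S)=\min\{t\ge0:S(t)\in A\}$, and we omit $S$ when
it is clear. We abbreviate $\Lambda=\log n$. On $\T_N$ and $\B_N$, $|x-y|$
is the Euclidean distance, taken modulo $N$ on the torus. The letters $c,C$
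denote positive absolute constants, which may change from line to line.

Under any schedule, there are as many unsettled explorers as vacant sites,
and every unsettled explorer stands on an occupied site. If $z$ is the last
site to be filled, no explorer ever steps out of $z$. Hence
\begin{equation}\label{eq:last}
\tau\le\max_{i\le n}H(z;S_i).
\end{equation}

\subsection{Some useful tools}
Let $R$ denote effective resistance, with unit conductances. We use the
following standard facts \cite[Chapter 2]{LP}. For $v\notin A$, an
excursion from $v$ meets $A$ with probability $1/(\deg(v)R(v,A))$. Also,
\begin{equation}\label{eq:res}
\EE_x[H(z)]\le\Vol\cdot R(x,z),
\qquad
\EE_x[H(z)]\le\sum_y\deg(y)R(y,z).
\end{equation}
The first bound follows from the commute time identity. The second holds
because the mean number of visits to $y$ before $H(z)$ is at most
$\deg(y)R(y,z)$.

In a clique of $m$ vertices, a probability measure $\mu$ can be carried to
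any other one $\nu$ by a flow of energy at most $2/m$. Indeed, with
$f=\mu-\nu$, the flow $(f(x)-f(y))/m$ has energy $\sum_xf(x)^2/m$.

The next lemma is a discrete form of Khas'minskii's inequality.

\begin{lemma}\label{lem:tail}
Suppose that $m\ge1$ and $\EE_x[H(A)]\le m$ for all $x$. Then, for
$0<\delta<1$, $t\ge0$ and all $x$,
\[
\PP_x(H(A)>t)\le\delta^{-1}e^{-(1-\delta)t/m}.
\]
\end{lemma}

\begin{proof}
Write $H=H(A)$, and let $Y_j$ be the number of integer sequences
$0\le t_1\le\dots\le t_j<H$, with $Y_0=1$. The Markov property at time
$t_{j-1}$ gives $\EE_x[Y_j]\le m\EE_x[Y_{j-1}]$, so $\EE_x[Y_j]\le m^j$.
For $a=(1-\delta)/m$, we have $e^{aH}\le(1-a)^{-H}=\sum_ja^jY_j$. Thus
$\EE_x[e^{aH}]\le1/\delta$, and Markov's inequality concludes the proof.
\end{proof}

\section{Schedules and vacant sites}\label{sec:sched}

In this section, the graph and the origin are arbitrary.

\subsection{The centered estimate}

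\begin{lemma}\label{lem:vac}
Let $z\in V$, and let $h:V\to[-\frac12,\frac12]$ satisfy $\sum_xh(x)=0$ and
$\Delta h\ge0$ on $V\setminus\{z\}$. For every schedule and $1\le k<n$,
\[
\PP(z\in\V_k)\le3^k\exp\Big(-nh(v)+\sum_xh(x)^2\Big).
\]
\end{lemma}

\begin{proof}
Let $X_i$ be the current position of explorer $i$, settled or not, and
consider
\[
\Pi=\prod_{i=1}^n\big(1-h(X_i)\big).
\]
Initially $\Pi=(1-h(v))^n\le e^{-nh(v)}$. Stop the process as soon as $z$
is occupied or only $k$ sites are vacant. Before this time every step is
made from a site $x\ne z$, and it replaces the factor $1-h(x)$ by a factor
of conditional mean
\[
1-h(x)-\frac{\Delta h(x)}{\deg(x)}\le1-h(x).
\]
So the stopped product is a positive supermartingale, and its final value
has mean at most $e^{-nh(v)}$.

On the event $\{z\in\V_k\}$, this final value equals
\[
\prod_{x\in V}(1-h(x))\times
\frac{\prod_{i\text{ unsettled}}(1-h(X_i))}{\prod_{x\in\V_k}(1-h(x))}.
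\]
The fraction has $k$ factors above and $k$ below, so it is at least
$3^{-k}$. Since $\log(1-y)\ge-y-y^2$ for $|y|\le1/2$, and $h$ sums to zero,
the first product is at least $\exp(-\sum_xh(x)^2)$. The claim follows from
Markov's inequality.
\end{proof}

\subsection{Exploration waves}

\begin{lemma}\label{lem:waves}
Let $n>k_1>\dots>k_{r+1}\ge1$ be integers, and let
$\Gamma,D_1,\dots,D_r$ be subsets of $V$ with $v\in\Gamma$. Assume the
following.
\begin{enumerate}
\item[(i)] Under every schedule, with probability at least $1-\eta$, we
have $\V_{k_j}\subset D_j$ for all $j\le r$.
\item[(ii)] For each $j\le r$ there are numbers $t_j,p_j$ and a finite
stopping time $\zeta_j$ such that, for all $x\in\Gamma$,
\[
\PP_x\big(t_j\le\zeta_j<H(D_j),\ S(\zeta_j)\in\Gamma\big)\ge p_j .
\]
\end{enumerate}
Then
\[
\PP\Big(\tau_\prl\ge\sum_{j\le r}t_j\Big)\ge
1-\eta-\sum_{j\le r}\PP\big(\Bin(k_j,p_j)<k_{j+1}\big).
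\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:slow}, it is enough to prove the bound for one schedule.
We first run explorers sequentially until $k_1$ remain, all of them at $v$.

Wave $j$ starts with $k_j$ unsettled explorers, all in $\Gamma$. We declare
a failure if $\V_{k_j}\not\subset D_j$. Otherwise we move these explorers
one after the other, each for the time $\zeta_j\wedge H(D_j)$ computed from
its current position. Call an explorer successful if this piece of its
trajectory realizes the event in (ii). A successful explorer has met no
vacant site. It is thus unsettled, lies in $\Gamma$, and has aged by at
least $t_j$.

Given the past at the start of the wave, successes are independent and have
probability at least $p_j$. We declare a failure if there are fewer than
$k_{j+1}$ of them. Otherwise we keep $k_{j+1}$ successful explorers, and
run all the others until they settle. This is the starting state of wave
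$j+1$.

After a failure, or after wave $r$, we finish sequentially. If no failure
occurs, the explorers kept in wave $r$ have age at least $\sum_jt_j$. A
union bound on the failures gives the result.
\end{proof}

\section{Dispersion in two dimensions}\label{sec:two}

Here $G$ is $\T_N$ or $\B_N$, and $N$ is large. We use Lemmas
\ref{lem:green}, \ref{lem:hit} and \ref{lem:avoid}, whose proofs in Section
\ref{sec:pot} concern a single random walk.

\subsection{Locating the vacant sites}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
Let $g$ be the Green function defined in \eqref{eq:g}. Fix $z$ with
$r=|z-w|\ge3$, and for $s>0$ set
\[
h(x)=s\big(g(x,z)-g(x,w)\big).
\]
Then $h$ sums to zero and $\Delta h=s(\mathbf 1_w-\mathbf 1_z)$. By Lemma
\ref{lem:green}(a) applied to single sites, $|h|\le Cs\Lambda$. Join $z$ to
$w$ by a path of at most $2r$ edges. Lemma \ref{lem:green}(c) and the
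triangle inequality in $\ell^2(V)$ give
\[
\sum_xh(x)^2\le Cs^2r^2\Lambda .
\]
By Lemma \ref{lem:green}(d), $nh(v)\ge csr^2$. We take $s$ to be a small
constant times $1/\Lambda$. Then $|h|\le1/2$, and Lemma \ref{lem:vac} gives
\[
\PP(z\in\V_k)\le3^k\exp(-cr^2/\Lambda).
\]
If $r^2\ge K^2(k+\Lambda)\Lambda$ with $K$ large, this is at most $n^{-3}$.
We conclude by summing over $z$ and $k$.
\end{proof}

\subsection{Bounding dispersion times from above}
In this subsection the origin is arbitrary, and all estimates are uniform
in it. By Lemma \ref{lem:hit}, any set of $k$ sites is hit, from any
starting point, in mean time at most
\[
m_k=\frac\kappa\pi\,n\Big(\log\frac nk+C_0\Big).
\]

\subsubsection*{The sequential schedule}
Fix $\delta\in(0,1)$, write $\Lambda'=\Lambda+C_0$, and set
\[
t=\frac{1+\delta}{1-\delta}\cdot\frac{\kappa}{4\pi}\,n\Lambda'^2 .
\]
Since $\Lambda'^2\ge4(\Lambda'-\log k)\log k$, we have
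\[
\frac{(1-\delta)t}{m_k}
=\frac{(1+\delta)\Lambda'^2}{4(\Lambda'-\log k)}
\ge\log k+\frac{\delta\Lambda}4 .
\]
The walk launched when $k$ sites are vacant is independent of $\V_k$. Lemma
\ref{lem:tail} thus gives
\[
\PP(\tau_\seq>t)\le\delta^{-1}n^{-\delta/4}\sum_{k<n}\frac1k
\longrightarrow0 .
\]

\subsubsection*{The parallel schedule}
Fix an integer $\ell\ge4$, and set
\begin{equation}\label{eq:kj}
\eps=1/\ell,\qquad k_j=\lceil n^{1-j\eps}\rceil\quad(0\le j\le\ell-1).
\end{equation}
For $1\le j\le\ell-1$, let
\[
u_j=\Big\lceil(1+3\eps)\,j\eps^2\,\frac\kappa\pi\,n\Lambda^2\Big\rceil .
\]
Let $Z_j$ be the number of unsettled explorers after $u_1+\dots+u_j$
rounds, so that $Z_0\le k_0$. We claim that
\begin{equation}\label{eq:step}
\PP(Z_{j-1}\le k_{j-1},\ Z_j>k_j)\longrightarrow0 .
\end{equation}

We use a union bound over sets of explorers and sets of sites, as in
\cite{RSSS}. To keep the exact constant, we let the sets of sites be
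smaller than the sets of explorers. Put $a=\lceil k_j/\Lambda\rceil$, and
condition on the first $u_1+\dots+u_{j-1}$ rounds. If $Z_j>k_j$, there are
$k_j$ currently unsettled explorers and a set $A$ of $a$ sites, such that
these explorers all avoid $A$ during their next $u_j$ steps. When
$Z_{j-1}\le k_{j-1}$, the number of choices is at most
\[
\binom{k_{j-1}}{k_j}n^a\le(2en^\eps)^{k_j}e^{2k_j}.
\]
We have $m_a\le(1+o(1))(\kappa/\pi)\,j\eps\,n\Lambda$, and
$(1-\eps)(1+3\eps)\ge1+\eps$. By Lemma \ref{lem:tail} with $\delta=\eps$, a
given walk avoids a given $A$ for $u_j$ steps with probability at most
$n^{-\eps-\eps^2+o(1)}$. The walks are independent. Hence the probability
in \eqref{eq:step} is at most $(n^{-\eps^2+o(1)})^{k_j}$, which proves the
claim.

So, with probability tending to one, at most $2n^\eps$ explorers and
$2n^\eps$ vacant sites remain after $u_1+\dots+u_{\ell-1}$ rounds. Consider
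$\lceil6\eps m_1\Lambda\rceil$ further rounds. By Lemma \ref{lem:tail} with
$\delta=1/2$, the probability that one of these walks misses one of these
sites is at most $4n^{2\eps}\cdot2n^{-3\eps}$. If this does not happen, the
process is over by \eqref{eq:last}. The total number of rounds is at most
\[
\Big(\frac12+C\eps\Big)\frac\kappa\pi\,n\Lambda^2 .
\]
As $\eps$ is arbitrarily small, this is the upper bound in probability.

\subsubsection*{Expectations}
For either schedule, \eqref{eq:last} and Lemma \ref{lem:tail} give
$\PP(\tau>t)\le2n^2e^{-t/(2m_1)}$. Therefore
\[
\EE\big[(\tau-6m_1\Lambda)_+\big]\le4m_1/n,
\qquad\text{while}\qquad 6m_1\Lambda\le Cn\Lambda^2 .
\]
The upper bounds in probability thus extend to $t_\seq$ and $t_\prl$.

\subsection{Bounding dispersion times from below}
We now take the origin given by \eqref{eq:vw}. It is enough to prove lower
bounds in probability. The set $\Gamma$ is that of Lemma \ref{lem:avoid},
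and it contains $v$.

\subsubsection*{The sequential schedule}
Fix $\eps\in(0,1/2)$, and let $k=\lceil\sqrt n\rceil$,
$\beta=\frac12+\eps$ and $\alpha=\frac12-\eps$. By Proposition
\ref{prop:loc}, $\V_k\subset D(n^{\beta/2})$ with probability tending to
one. By Lemma \ref{lem:avoid}, each of the last $k$ walks avoids this disc
up to time
\[
t=\Big(\frac12-\eps\Big)^2\frac\kappa\pi\,n\Lambda^2
\]
with probability at least $n^{-1/2+\eps-o(1)}$. These walks are
independent, so with probability tending to one, one of them does so. On
the intersection of the two events, $\tau_\seq\ge t$. We let $\eps$ tend to
zero.

\subsubsection*{The parallel schedule}
We apply Lemma \ref{lem:waves} with $r=\ell-2$, the integers $k_j$ of
\eqref{eq:kj}, and
\[
\beta_j=1-j\eps+\eps^2,\qquad D_j=D(n^{\beta_j/2}).
\]
Proposition \ref{prop:loc} gives (i) with $\eta=1/n$. Lemma
\ref{lem:avoid}, with $\alpha=\eps-\eps^2$, gives (ii) with
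\[
t_j=(\eps-\eps^2)(j\eps-\eps^2)\frac\kappa\pi\,n\Lambda^2,
\qquad p_j=n^{-\eps+\eps^2-o(1)}.
\]
Since $k_jp_j/k_{j+1}\to\infty$, Chebyshev's inequality shows that
$\PP(\Bin(k_j,p_j)<k_{j+1})\to0$. With probability tending to one, we get
\[
\tau_\prl\ge\sum_{j=1}^{\ell-2}t_j
\ge\Big(\frac12-C\eps\Big)\frac\kappa\pi\,n\Lambda^2 .
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\section{Two examples}\label{sec:ex}

\subsection{Proof of Theorem \ref{thm:gap}}
Let $J$ be large. Take disjoint cliques $Q_4,\dots,Q_J$ with $|Q_j|=2^j$.
For $4\le j<J$, join $Q_j$ to $Q_{j+1}$ by a matching of $j^2$ edges. Then
$2^J\le n<2^{J+1}$, and the degrees in $Q_j$ lie between $2^j-1$ and
$2^j+1$. We show that
\[
t_\seq+t_\cov\le C4^J\qquad\text{and}\qquad t_\prl\ge c\,4^J\log J .
\]

\subsubsection*{Step 1: sequential dispersion and covering}
Let $z\in Q_i$ and $y\in Q_j$. Send a unit flow from $y$ to $z$, split
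evenly over each matching that it crosses. Inside the cliques, use the
flows of Section \ref{sec:tools}. Thomson's principle gives
\[
R(y,z)\le\sum_{l\ge\min(i,j)}\big(l^{-2}+2^{1-l}\big)\le\frac Ci+\frac Cj .
\]
The second bound in \eqref{eq:res} yields $\EE_x[H(z)]\le C4^J/i$ for all
$x$. By Lemma \ref{lem:tail},
\begin{equation}\label{eq:cliquetail}
\PP_x(H(z)>u4^J)\le2e^{-cui}\qquad(u\ge0,\ z\in Q_i).
\end{equation}
Let $i(k)$ be the least $i\ge4$ such that $k<2^{i+1}$. Any set of $k$
sites, and in particular $\V_k$, meets a clique of index at least $i(k)$.
At most $2^{i+1}$ values of $k$ have $i(k)=i$. So, for any origin,
\[
\PP(\tau_\seq>u4^J)\le\sum_{i\ge4}2^{i+2}e^{-cui}.
\]
Summing \eqref{eq:cliquetail} over $z$ gives the same bound for the cover
time. For $u$ larger than a constant, the series is at most $Ce^{-cu}$.
Hence $t_\seq+t_\cov\le C4^J$.

\subsubsection*{Step 2: the vacant sites}
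Choose the origin $v\in Q_J$ with no neighbor in $Q_{J-1}$, and fix any
schedule. Put $D_j=Q_4\cup\dots\cup Q_j$. Call a step from $Q_{j+1}$ to
$Q_j$ a \emph{$j$-descent}.

Let $z\in Q_{j+1}$ be vacant. An explorer which can make a $j$-descent at
its next step is exactly as likely to step on $z$ instead. Thus the
probability that $2^{j-1}$ such descents occur while $z$ is vacant is at
most $2^{-2^{j-1}}$. Fix a constant $j_0\ge4$ such that
\begin{equation}\label{eq:j0}
\sum_{j\ge j_0}2^{j+1}2^{-2^{j-1}}\le\frac14
\qquad\text{and}\qquad
\sum_{j\ge j_0}\exp(-2^{j-4})\le\frac14 .
\end{equation}
With probability at least $3/4$, for all $j_0\le j<J$, fewer than $2^{j-1}$
$j$-descents occur while $Q_{j+1}$ has a vacant site. Every explorer
settled in $Q_j$ has made a $j$-descent. On this event, therefore, $Q_j$
has more than $2^{j-1}$ vacant sites as long as $Q_{j+1}$ has one. It
follows that
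\[
\V_{2^{j-1}}\subset D_j\qquad\text{for all }j_0\le j<J .
\]

\subsubsection*{Step 3: waves}
Let $j_0\le j\le J/2$. The matchings are disjoint cutsets, so the
Nash-Williams inequality gives
\[
R(v,D_j)\ge\sum_{l=j}^{J-1}l^{-2}\ge\frac1{2j}.
\]
An excursion from $v$ thus meets $D_j$ with probability at most
$2j/(2^J-1)$. Let $\zeta$ be the end of the first
$b=\lfloor2^J/(32j)\rfloor$ excursions from $v$. Then
$\PP_v(H(D_j)\le\zeta)\le1/8$.

Each step of a walk lands on $v$ with conditional probability at most
$1/(2^J-1)$. So an excursion lasts more than $2^{J-2}$ steps with
probability at least $1/2$. The excursions are independent, and $b$ is
large with $J$, uniformly in $j$. Hence $\zeta\ge b2^{J-4}\ge c4^J/j$ with
probability at least $7/8$.

We apply Lemma \ref{lem:waves} with $\Gamma=\{v\}$, and with one wave for
each $j$ from $\lfloor J/2\rfloor$ down to $j_0$. That wave starts with
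$2^{j-1}$ explorers and keeps $2^{j-2}$ of them. Its duration is at least
$c4^J/j$, and its probability of success is at least $3/4$. By Hoeffding's
inequality,
\[
\PP\big(\Bin(2^{j-1},3/4)<2^{j-2}\big)\le\exp(-2^{j-4}).
\]
Step 2 and \eqref{eq:j0} show that, with probability at least $1/2$,
\[
\tau_\prl\ge c\,4^J\sum_{j_0\le j\le J/2}\frac1j\ge c'4^J\log J .
\]
Since $J$ is of order $\log n$, the theorem follows.\qed

\subsection{Proof of Proposition \ref{prop:fast}}
Let $m$ be large, and $a=\lfloor m/(100\log m)\rfloor$. Take a star with
center $o$ and $m^2$ leaves, and two cliques of $m$ vertices each. Join $o$
to $a$ vertices of each clique. Then $n=(m+1)^2$ and $\Vol\le5m^2$.

For $z$ in a clique, $R(o,z)\le1/a+2/m$. We use the triangle inequality for
$R$, the first bound in \eqref{eq:res}, and the fact that a walk from a
leaf steps to $o$. This gives
\begin{equation}\label{eq:star}
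\EE_x[H(z)]\le Cm\log m
\qquad\text{for all $x$, and all $z$ in a clique.}
\end{equation}
For arbitrary $x$ and $z$, the same bound in \eqref{eq:res} gives
$\EE_x[H(z)]\le Cm^2$.

Fix any origin and any schedule. The successive steps made from $o$, by
whichever explorers, are independent and uniform among the neighbors of
$o$. Extend them to an infinite sequence. Let $\mathcal A$ be the event
that its first $\lceil10\deg(o)\log m\rceil$ terms include every leaf, and
include fewer than $m$ steps into each clique. The mean number of steps
into a clique is at most $m/10+1$. A union bound and Chernoff's inequality
give $\PP(\mathcal A^c)\le2m^{-8}$.

One of the cliques does not contain the origin, and filling it takes at
least $m$ steps from $o$ into it. On $\mathcal A$, this happens after $o$
and all the leaves are occupied. So the last site to be filled lies in a
clique. By \eqref{eq:last}, \eqref{eq:star} and Lemma \ref{lem:tail},
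\[
\EE[\tau\mathbf 1_{\mathcal A}]
\le\EE\Big[\max_{i\le n}\ \max_{z\text{ in a clique}}H(z;S_i)\Big]
\le Cm\log^2m .
\]
Taking the maximum over all $z$ gives, in the same way,
$\EE[\tau^2]^{1/2}\le Cm^2\log m$. By the Cauchy--Schwarz inequality,
$\EE[\tau\mathbf 1_{\mathcal A^c}]\to0$.\qed

\section{Potential theory estimates}\label{sec:pot}

In this section $G$ is $\T_N$ or $\B_N$, $N$ is large, and $v,w$ are given
by \eqref{eq:vw}.

\subsection{Green's function}
Let $p_t$ be the kernel of $e^{t\Delta}$, and set
\begin{equation}\label{eq:g}
g(x,y)=\int_0^\infty\Big(p_t(x,y)-\frac1n\Big)\,dt .
\end{equation}
This function is symmetric, $\sum_xg(x,y)=0$, and
$\Delta g(\cdot,y)=1/n-\mathbf 1_y$. On the torus we have the classical
estimate, uniform in $x$, $y$ and $N$,
\begin{equation}\label{eq:log}
g(x,y)=\frac1{2\pi}\log\frac N{1+|x-y|}+O(1).
\end{equation}
It is obtained by splitting \eqref{eq:g} at $t=N^2$. The later times
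contribute $O(1)$ by the spectral gap. For the earlier times, $p_t$ is the
periodization of the heat kernel of $\Z^2$, to which the local limit
theorem applies \cite[Chapter 2]{LL}.

The Laplacian of $\B_N$ is that of $\T_{2N}$, restricted to functions
invariant under the two reflections $x_l\mapsto1-x_l$. Hence
\begin{equation}\label{eq:images}
g_{\B_N}(x,y)=\sum_{y'}g_{\T_{2N}}(x,y'),
\end{equation}
where $y'$ runs over the four images of $y$.

\begin{lemma}\label{lem:green}
\begin{enumerate}
\item[(a)] We have $g\ge-C$. For any $x$ and any set $A$ of $k$ sites,
\[
\frac1k\sum_{y\in A}g(x,y)\le\frac\kappa{4\pi}\log\frac nk+C .
\]
\item[(b)] For all $x$,
$\displaystyle g(x,w)=\frac\kappa{2\pi}\log\frac N{1+|x-w|}+O(1)$.
\item[(c)] If $y\sim y'$, then $\sum_x(g(x,y)-g(x,y'))^2\le C\Lambda$.
\item[(d)] If $|z-w|\ge3$, then $g(v,z)-g(v,w)\ge c|z-w|^2/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
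On the torus, the $j$th closest site $y$ of $A$ to $x$ satisfies
$1+|x-y|\ge c\sqrt j$. So (a) follows by averaging \eqref{eq:log}. On the
square, we apply this to the four images of $A$. Part (b) follows from
\eqref{eq:log} and \eqref{eq:images}, because the four images of the corner
$w$ are within distance $2$ of $w$.

For (c) on the torus, let $y'=y+e_l$ and
$\lambda(\theta)=|1-e^{i\theta_1}|^2+|1-e^{i\theta_2}|^2$. By Parseval's
identity, with $\theta$ running over $(2\pi/N)(\Z/N\Z)^2$,
\[
\sum_x(g(x,y)-g(x,y'))^2
=\frac1n\sum_{\theta\ne0}\frac{|1-e^{i\theta_l}|^2}{\lambda(\theta)^2}
\le\frac1n\sum_{\theta\ne0}\frac1{\lambda(\theta)}=g(y,y)\le C\Lambda .
\]
The case of the square follows from \eqref{eq:images}.

We turn to (d). We have $p_t(v,z)=q_t(z_1)q_t(z_2)$, where $q_t$ is the
heat kernel of the cycle started at $0$, or of the path started at $1$. The
function $q_t$ is nonincreasing in the distance from its starting point.
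Indeed, its successive differences solve a heat equation with absorption at
the ends and nonnegative initial data. In particular,
\begin{equation}\label{eq:mono}
p_t(v,z)\ge p_t(v,w)\qquad\text{for all }t\ge0 .
\end{equation}

Let $d_t(i)$ be the value of $q_t$ at a point which is $i$ steps closer to
the starting point than $w_1$, minus $q_t(w_1)$. On the cycle, with
$\lambda_m=4\sin^2(\pi m/N)$,
\[
d_t(i)=\frac2N\sum_{-N/2<m\le N/2}e^{-\lambda_mt}
\sin\frac{\pi m(2\lfloor N/2\rfloor-i)}N\,\sin\frac{\pi mi}N .
\]
On the path, with $\lambda_m=4\sin^2(\pi m/2N)$,
\[
d_t(i)=\frac4N\sum_{m=1}^{N-1}(-1)^{m+1}e^{-\lambda_mt}
\cos\frac{\pi m}{2N}\,\sin\frac{\pi m(i+1)}{2N}\,\sin\frac{\pi mi}{2N}.
\]
In both sums, a term with $|m|=1$ is at least $ce^{-\lambda_1t}i^2/N^2$.
Any term is at most $Cm^2e^{-\lambda_mt}i^2/N^2$ in absolute value. Also,
$\lambda_1\le C/N^2$, and $\lambda_m-\lambda_1\ge m^2/N^2$ for $|m|\ge2$.
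So there is a constant $K_0$ such that, for $K_0N^2\le t\le2K_0N^2$,
\[
d_t(i)\ge\frac{c\,i^2}{N^3}\qquad\text{and}\qquad\min q_t\ge\frac1{2N}.
\]
If $i_1,i_2$ are the values of $i$ for $z_1,z_2$, it follows that
$p_t(v,z)-p_t(v,w)\ge c(i_1^2+i_2^2)/N^4$ for these $t$. We integrate, and
use \eqref{eq:mono} at all other times. This gives
$g(v,z)-g(v,w)\ge c(i_1^2+i_2^2)/n$. Each coordinate of $z$ is within
distance $i_l+1$ of that of $w$, and (d) follows.
\end{proof}

\subsection{Hitting times}
To account for the degrees on the boundary of the square, we set
\[
\hat g(x,y)=g(x,y)-\sum_{y'}\frac{\deg(y')}{\Vol}\,g(x,y').
\]
We have $4n-4N\le\Vol\le4n$. Also $\sum_{y'}|g(x,y')|\le Cn$, because $g$
is bounded below and sums to zero. Hence $\hat g=g+O(1)$. Moreover,
$\Delta\hat g(\cdot,y)=\deg(\cdot)/\Vol-\mathbf 1_y$, so that
\begin{equation}\label{eq:mart}
\hat g(S(t),y)-t/\Vol\quad\text{is a martingale up to time }H(y).
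\end{equation}

\begin{lemma}\label{lem:hit}
There is a constant $C_0\ge1$ such that, for any $x$ and any set $A$ of $k$
sites,
\[
\EE_x[H(A)]\le\frac\kappa\pi\,n\Big(\log\frac nk+C_0\Big).
\]
\end{lemma}

\begin{proof}
Let $\phi=k^{-1}\sum_{y\in A}\hat g(\cdot,y)$. By \eqref{eq:mart} and
optional stopping, $\EE_x[H(A)]\le\Vol\,(\max\phi-\min\phi)$. We conclude
with Lemma \ref{lem:green}(a).
\end{proof}

\begin{lemma}\label{lem:avoid}
Fix $\alpha>0$ and $0<\beta<1$, and let
\[
\Gamma=\{x:|x-w|\ge N/4\},\qquad
t=\alpha(1-\beta)\frac\kappa\pi\,n\Lambda^2 .
\]
There is a finite stopping time $\zeta\ge t$, with $S(\zeta)\in\Gamma$,
such that uniformly in $x\in\Gamma$,
\[
\PP_x\big(\zeta<H(D(n^{\beta/2}))\big)\ge n^{-\alpha-o(1)}.
\]
\end{lemma}

\begin{proof}
Write $D=D(n^{\beta/2})$ and $b=\lceil n\sqrt\Lambda\rceil$. A \emph{lap}
consists of making $b$ steps, and then continuing until the walk is in
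$\Gamma$. Let $\sigma$ be the duration of the first lap. Since
$|\Gamma|\ge n/2$, Lemma \ref{lem:hit} gives $\EE_x[\sigma]\le b+Cn$.

Let $\phi=\hat g(\cdot,w)-\min\hat g(\cdot,w)$, which is nonnegative. By
Lemma \ref{lem:green}(b), $\phi\le C$ on $\Gamma$, and
$\phi\ge\frac\kappa{4\pi}(1-\beta)\Lambda-C$ on $D$. As $w\in D$, we may
stop the martingale \eqref{eq:mart} at $\sigma\wedge H(D)$. For
$x\in\Gamma$, this gives
\[
\PP_x(H(D)\le\sigma)
\le\frac{C+(b+Cn)/\Vol}{\frac\kappa{4\pi}(1-\beta)\Lambda-C}=:q,
\qquad q\sim\frac\pi{\kappa(1-\beta)\sqrt\Lambda}.
\]
Let $\zeta$ be the end of $\lceil t/b\rceil$ consecutive laps. Each lap
lasts at least $b$ steps and ends in $\Gamma$. By the strong Markov
property,
\[
\PP_x(\zeta<H(D))\ge(1-q)^{\lceil t/b\rceil}
=\exp\big(-(1+o(1))\alpha\Lambda\big).\qedhere
\]
\end{proof}

\appendix
\section{Schedules and proof of Lemma \ref{lem:slow}}

We use an interchange argument, of a kind familiar in scheduling theory.
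Fix an integer $T\ge0$. A \emph{state} records the position and the age of
each explorer, and whether it is settled. Let $F(s)$ be the infimum, over
all schedules, of the probability that no age ever exceeds $T$, starting
from the state $s$.

If some age in $s$ exceeds $T$, then $F(s)=0$. Otherwise $F(s)$ does not
depend on the ages of the settled explorers. It is nonincreasing in the
ages of the unsettled ones, because ages do not affect the motion. It is
also invariant under relabeling. For an unsettled explorer $i$, let
$F_i(s)$ be the mean value of $F$ after one step of $i$. Then
$F=\min_iF_i$ in every state with an unsettled explorer.

We claim that $F(s)=F_i(s)$ whenever $i$ has the least age among the
unsettled explorers. This is clear if some age exceeds $T$. For the other
states, we argue by induction on the sum of $T-\text{age}$ over all
explorers. Let $j\ne i$ be unsettled. After a step of $j$, explorer $i$
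still has the least age among the unsettled ones. By induction, $F_j(s)$
equals the mean of $F$ after moving $j$ and then $i$. On the other hand,
$F_i(s)$ is at most the mean of $F$ after moving $i$ and then $j$.

Use the same two steps in both orders. The resulting states coincide unless
both steps land on the same vacant site. In that case they differ only in
which of the two explorers remains unsettled there. It is $i$ if $j$ moved
first, and it is $j$ if $i$ moved first. Since $j$ is at least as old as
$i$, the value of $F$ in the second state is at most its value in the
first. Thus $F_i(s)\le F_j(s)$, which proves the claim.

The parallel schedule always moves an unsettled explorer of least age. By
the claim and the same induction, it attains the infimum $F$. Hence
$\PP(\tau_\prl\le T)\le\PP(\tau\le T)$ for every schedule and every
$T$.\qed

\end{document}
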